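\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\uD}{\underline D}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\fgpBim}{\mathsf{Bim_{fgp}}}
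\newcommand{\CDisc}{\mathsf{C^*Disc}}
\newcommand{\CAlg}{\mathsf{C^*Alg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Faithful Inclusions from Tensor Categories:\\ a proof by right multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hataishi and Hern\'andez Palomares attach to two C*-algebra objects over a unitary tensor category a reduced C*-algebra with a faithful conditional expectation. We give a short proof of their theorem. One Cauchy--Schwarz estimate bounds left and right multiplication at the same time. The first bound produces the C*-algebra, and the second shows that the vacuum vector is separating. The same estimate leads to a direct proof of their classification of C*-discrete inclusions.
\end{abstract}

\section{Introduction}

Many inclusions of operator algebras can be rebuilt from a unitary tensor category (UTC) and an algebra object over it. Jones and Penneys did this for extremal irreducible discrete subfactors \cite{JP19}, using the C*-algebra objects of \cite{JP17}. Hern\'andez Palomares and Nelson did it for irreducible discrete inclusions of C*-algebras \cite{HPN23}. In both cases the algebra object attached to the inclusion has finite dimensional fibers. Infinite dimensional fibers arise once irreducibility is dropped, as in Neshveyev's duality for non-ergodic actions of compact quantum groups \cite{Nes14}.

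The general case is due to Hataishi and Hern\'andez Palomares \cite{HHP25}. Let $\cC$ be any UTC, and let $\bbA\in\Vect(\cC^\op)$ and $\bbB\in\Vect(\cC)$ be any C*-algebra objects. They represent the $*$-algebra
\[
\cR=|\bbA\times\bbB|=\bigoplus_{X\in\Irr(\cC)}\bbA(X)\odot\bbB(X)
\]
by left multiplication on a Hilbert module over the minimal tensor product $\bbA(\one)\otimes\bbB(\one)$. The norm closure $\bbA\bowtie\bbB$ is the \emph{coend realization}. Our purpose is to give a simpler proof of their main theorem.

\begin{thmalpha}[{\cite[Theorem A]{HHP25}; Theorem \ref{thm:faithful} below}]\label{thm:A}
The projection $E$ of $\cR$ onto its $\one$-component extends to a faithful conditional expectation $\bbE:\bbA\bowtie\bbB\to\bbA(\one)\otimes\bbB(\one)$.
\end{thmalpha}

\noindent For $x\in\cR$, let $w(x)$ be the sum of the squared dimensions $d_X^2$ over the support of $x$. We show that
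\begin{equation}\label{eq:intro}
E(y^*x^*xy)\le\min\{w(x),w(y)\}\;E\big(y^*E(x^*x)\,y\big),\qquad x,y\in\cR.
\end{equation}
With $x$ fixed, this says that left multiplication is bounded, so $\bbA\bowtie\bbB$ exists. With $y$ fixed, it says that right multiplication is bounded. Right multiplications commute with $\bbA\bowtie\bbB$ and have the vacuum as a cyclic vector, so the vacuum is separating. This is Theorem \ref{thm:A}.

The proof in \cite[\S3]{HHP25} obtains the representation from an adjointability computation (Lemma 3.9 there). It then takes the Pimsner--Popa inequalities of \cite{JP17} for $\bbA(\one)\subset\bbA(\bar XX)$ and $\bbB(\one)\subset\bbB(\bar XX)$, puts a second Hilbert module structure on each fiber, and uses the index of the tensor product of the two expectations to compare norms on $\bbA(X)\odot\bbB(X)$ (Lemmas 3.2, 3.8, 3.13 and 3.14). It ends with an approximation argument on Fourier coefficients, similar to Exel's for Fell bundles \cite[\S2]{Exe97}. Inequality \eqref{eq:intro} replaces all of these steps. Its proof consists of the Cauchy--Schwarz inequality, Bessel's inequality and a dimension count. We start from the definitions, and use neither index theory nor module categories.

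The ingredients are old. Deducing faithfulness from commuting right multiplications is the classical argument for reduced group C*-algebras. Our weights are those of the Schur test that bounds the norm of a fusion matrix by the dimension; see \cite{HI98} and \cite[\S2.7]{NT13}. Scalar relatives of the bound on left multiplication lie behind the passage from polynomial growth to rapid decay for discrete quantum groups \cite{Ver07}, \cite[\S4]{BVZ15}. What we add is the two-sided, operator-valued inequality \eqref{eq:intro} and its use here. Reduced completions for UTC actions on possibly non-unital C*-algebras are also constructed in \cite[Appendix A]{GKN26}; we have not compared our argument with that appendix.

Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:realization} proves Theorem \ref{thm:A}. Section \ref{sec:discrete} is an application. It proves the reconstruction theorem of \cite{HHP25}, where the extension of ucp maps to crossed products is sketched following \cite{Hat23}. Here that step also comes from the bound on right multiplication.

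\begin{thmalpha}[{\cite[Theorem B]{HHP25}; Theorem \ref{thm:reconstruction} below}]\label{thm:B}
Let $A$ be a unital C*-algebra with trivial center. The category of C*-discrete extensions of $A$, with expectation-preserving bimodular ucp maps, is equivalent to the category of C*-algebra objects in $\Vect(\fgpBim(A))$ carrying a faithful state, with state-preserving ucp maps.
\end{thmalpha}

\noindent We do not revisit the results of \cite{HHP25} on ind-inclusions and on von Neumann algebras.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

This section contains only known material. Algebraic tensor products are written $\odot$. We use $\otimes$ for minimal and exterior tensor products, and $\boxtimes$ for the product of a tensor category.

\subsection{C*-correspondences}

Inner products are linear in the second variable, and $|\xi|^2:=\ip\xi\xi$. For finitely many vectors $\xi_i$ in a Hilbert C*-module and numbers $t_i>0$, we have the Cauchy--Schwarz inequality
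\begin{equation}\label{eq:CS}
\Big|\sum_i\xi_i\Big|^2\le\Big(\sum_it_i\Big)\sum_it_i^{-1}|\xi_i|^2,
\end{equation}
since the difference of the two sides is $\sum_{i<j}t_it_j|t_i^{-1}\xi_i-t_j^{-1}\xi_j|^2$.

If $H_1$ and $H_2$ are correspondences over C*-algebras $N_1$ and $N_2$, then the form $\ip{a\otimes b}{a'\otimes b'}=\ip a{a'}\otimes\ip b{b'}$ is positive definite on $H_1\odot H_2$, and the completion $H_1\otimes H_2$ is a correspondence over $N_1\otimes N_2$ \cite[Chapters 4 and 6]{Lan95}.

\subsection{Unitary tensor categories}

Our reference is \cite[Chapter 2]{NT13}. Let $\cC$ be a UTC, taken to be strict. We abbreviate $X\boxtimes Y$ to $XY$ and choose representatives $\Irr(\cC)\ni\one$ of the simple objects. Fix standard solutions $R_X:\one\to\bar XX$ and $\bar R_X:\one\to X\bar X$ of the conjugate equations, so that $R_X^*R_X=d_X$. Under the usual identifications $\bar{\bar X}=X$ and $\overline{XY}=\bar Y\bar X$, we have $R_{\bar X}=\bar R_X$ and, for $f:X\to Y$,
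\begin{equation}\label{eq:R}
(\bar f\boxtimes\id)R_X=(\id\boxtimes f^*)R_Y,\qquad R_{XY}=(\id\boxtimes R_X\boxtimes\id)R_Y.
\end{equation}

For $U\in\cC$ and $Z\in\Irr(\cC)$, let $O(Z,U)$ be a basis of $\cC(Z,U)$ that is orthonormal for the inner product $v^*v'$. As $Z$ and $v\in O(Z,U)$ vary, the $vv^*$ are orthogonal projections with sum $\id_U$. Put $n_{XY}^Z=\dim\cC(Z,XY)$. By Frobenius reciprocity, this is the multiplicity of $Y$ in $\bar XZ$, and also that of $X$ in $Z\bar Y$. Hence
\begin{equation}\label{eq:dim}
\sum_{Y\in\Irr(\cC)}n_{XY}^Z\,d_Y=d_Xd_Z,\qquad\sum_{X\in\Irr(\cC)}n_{XY}^Z\,d_X=d_Yd_Z.
\end{equation}

\subsection{C*-algebra objects}

\begin{defn}[\cite{JP17,HHP25}]
A \emph{$*$-algebra object} in $\Vect(\cC)$ is a linear functor $\bbB:\cC^\op\to\Vect$ with a natural associative product $\bbB(X)\odot\bbB(Y)\to\bbB(XY)$, written $b\cdot c$, a unit $1\in\bbB(\one)$, and conjugate linear maps $*:\bbB(X)\to\bbB(\bar X)$ such that
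\[
b^{**}=b,\qquad(b\cdot c)^*=c^*\cdot b^*,\qquad(\bbB(f)b)^*=\bbB(\bar f)b^*.
\]
It is a \emph{C*-algebra object} if every $\bbB(\bar UU)$ is a C*-algebra for the product $st=\bbB(\id\boxtimes\bar R_U\boxtimes\id)(s\cdot t)$. A \emph{state} on $\bbB$ is a state on $\bbB(\one)$. A \emph{ucp map} between C*-algebra objects is a $*$-preserving natural transformation that is ucp on each of these C*-algebras.
\end{defn}

The next lemma can be found in \cite[\S4.2]{JP17} and \cite[\S3.1]{HHP25}. We derive it from the definition.

\begin{lem}\label{lem:fibers}
Let $\bbB$ be a C*-algebra object. The form $\ip b{b'}:=\bbB(R_X)(b^*\cdot b')$ makes $\bbB(X)$ a correspondence over $\bbB(\one)$, and
\begin{equation}\label{eq:fibers}
\ip{\bbB(f)b}c=\ip b{\bbB(f^*)c},\qquad\ip{b\cdot c}{b'\cdot c'}=\ip c{\ip b{b'}\cdot c'}.
\end{equation}
\end{lem}

\begin{proof}
Apply $\bbB$ to the two identities in \eqref{eq:R}, and evaluate at $b^*\cdot c$ and at $c^*\cdot b^*\cdot b'\cdot c'$ respectively. This gives \eqref{eq:fibers}. For $U=\one\oplus\bar X$, the morphism $\bar R_U$ is the sum of $\id_\one$ and $R_X$. So the C*-algebra $\bbB(\bar UU)$ is the matrix algebra
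\[
\begin{pmatrix}\bbB(\one)&\bbB(\bar X)\\ \bbB(X)&\bbB(X\bar X)\end{pmatrix},
\]
and for $b,b'$ in its lower left corner the product $b^*b'$ is $\ip b{b'}$. That corner is a Hilbert module over the upper left one. Finally, left multiplication by $n\in\bbB(\one)$ is adjoint to left multiplication by $n^*$, because $(n\cdot b)^*=b^*\cdot n^*$.
\end{proof}

Reversing arrows, the lemma applies to a C*-algebra object $\bbA\in\Vect(\cC^\op)$. This is a covariant functor on $\cC$, with $\ip a{a'}=\bbA(R_X^*)(a^*\cdot a')$.

\section{The reduced realization}\label{sec:realization}

In this section $\bbA\in\Vect(\cC^\op)$ and $\bbB\in\Vect(\cC)$ are arbitrary C*-algebra objects, and $N:=\bbA(\one)\otimes\bbB(\one)$. We recall the construction and then prove Theorem \ref{thm:A}.

\subsection{The algebraic coend}

For $U\in\cC$, put $M(U):=\bbA(U)\odot\bbB(U)$. Products $z\cdot z'$, adjoints and $N$-valued inner products on these spaces are taken factor by factor. For $v:Z\to U$, put
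\[
M_v:=\bbA(v^*)\odot\bbB(v):M(U)\to M(Z).
\]
The \emph{algebraic coend} $\cR$ of \cite[\S4]{JP19} is the quotient of the $*$-algebra $\bigoplus_UM(U)$ by the span of the elements $\bbA(f)a\otimes b-a\otimes\bbB(f)b$, which is a $*$-ideal by naturality. Semisimplicity identifies $\cR$ with $\bigoplus_{Z\in\Irr(\cC)}M(Z)$, the class of $z\in M(U)$ being $[z]=\sum_Z\sum_{v\in O(Z,U)}M_vz$. In components, the product is
\begin{equation}\label{eq:product}
(xy)_Z=\sum_{X,Y\in\Irr(\cC)}\ \sum_{v\in O(Z,XY)}M_v(x_X\cdot y_Y).
\end{equation}

Let $E(x):=x_\one\in N$. For $X,Y\in\Irr(\cC)$, the space $\cC(\one,\bar XY)$ is zero if $X\ne Y$, and is spanned by the isometry $d_X^{-1/2}R_X$ if $X=Y$. Thus
\begin{equation}\label{eq:orth}
E(x^*y)=\sum_{X\in\Irr(\cC)}d_X^{-1}\ip{x_X}{y_X}.
\end{equation}
So $E(x^*y)$ is a positive definite inner product on $\cR$. The completion $\cE$ is the direct sum of the $N$-correspondences $\bbA(X)\otimes\bbB(X)$, with inner products scaled by $d_X^{-1}$. We write $x\Omega$ for $x\in\cR$ viewed in $\cE$, and $\Omega:=1\Omega$.

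\begin{rem}
The module of \cite[\S3.2]{HHP25} is the same direct sum, written without the scalars. They are forced as soon as left multiplication is a $*$-representation with $\ip\Omega{x\Omega}=x_\one$, since then $\ip{x\Omega}{y\Omega}=E(x^*y)$.
\end{rem}

\subsection{Bounded multiplication and faithfulness}

Recall that $w(x)=\sum_{X:\,x_X\ne0}d_X^2$.

\begin{prop}\label{prop:key}
Let $x,y\in\cR$ and $m=\min\{w(x),w(y)\}$. Then
\[
E(y^*x^*xy)\le m\,E\big(y^*E(x^*x)\,y\big),\qquad\text{and hence}\qquad\|xy\Omega\|\le m^{1/2}\,\|x\Omega\|\,\|y\Omega\|.
\]
\end{prop}

\begin{proof}
Let $X$ and $Y$ run over the supports of $x$ and $y$, and let $v$ run over $O(Z,XY)$. Fix $Z$, and give the term $(X,Y,v)$ of \eqref{eq:product} the weight $d_Xd_Y$. The total weight is $\sum_{X,Y}n_{XY}^Zd_Xd_Y$. By \eqref{eq:dim}, it is at most $w(x)d_Z$ (sum over $Y$ first) and at most $w(y)d_Z$ (sum over $X$ first). So \eqref{eq:CS} gives
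\begin{equation}\label{eq:step1}
d_Z^{-1}\,|(xy)_Z|^2\le m\sum_{X,Y}\frac1{d_Xd_Y}\sum_v|M_v(x_X\cdot y_Y)|^2.
\end{equation}
Now fix $X$ and $Y$. By the first identity in \eqref{eq:fibers}, $M_v^*M_v=\bbA(vv^*)\odot\bbB(vv^*)$. As $Z$ and $v$ vary, these are mutually orthogonal projections on $M(XY)$. Bessel's inequality and the second identity in \eqref{eq:fibers} give
\begin{equation}\label{eq:step2}
\sum_{Z,v}|M_v(x_X\cdot y_Y)|^2\le|x_X\cdot y_Y|^2=\ip{y_Y}{|x_X|^2\cdot y_Y}.
\end{equation}
Sum \eqref{eq:step1} over $Z$, and use \eqref{eq:step2} and \eqref{eq:orth}:
\[
E(y^*x^*xy)\le m\sum_Yd_Y^{-1}\Big\langle y_Y,\Big(\sum_Xd_X^{-1}|x_X|^2\Big)\cdot y_Y\Big\rangle=m\,E\big(y^*E(x^*x)\,y\big).
\]
Since $\cE$ is a correspondence over $N$, the right side has norm at most $m\,\|E(x^*x)\|\,\|y\Omega\|^2$.
\end{proof}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:faithful}
Left multiplication extends to an injective $*$-homomorphism $\lambda:\cR\to\cL_N(\cE)$. The closure $\bbA\bowtie\bbB$ of its range contains $N$, and $\bbE(T):=\ip\Omega{T\Omega}$ is a faithful conditional expectation of $\bbA\bowtie\bbB$ onto $N$ that extends $E$.
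\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, both
\[
\lambda(x):y\Omega\mapsto xy\Omega\qquad\text{and}\qquad\rho(y):x\Omega\mapsto xy\Omega
\]
extend to bounded linear maps on the Banach space $\cE$. Since $E((xy)^*y')=E(y^*(x^*y'))$, the map $\lambda(x)$ has adjoint $\lambda(x^*)$. So $\lambda$ is a $*$-homomorphism, and it is injective because $\lambda(x)\Omega=x\Omega$. On the dense subalgebra $M(\one)\subset N$ it agrees with the left action of $N$, which satisfies $n\Omega=\Omega n$. Hence $N$ embeds in $\bbA\bowtie\bbB$, and $\bbE$ is a conditional expectation onto $N$ extending $E$.

By associativity, $\rho(y)$ commutes with $\lambda(\cR)$, and so with its norm closure. If $T\in\bbA\bowtie\bbB$ and $\bbE(T^*T)=0$, then $T\Omega=0$. Therefore
\[
T(y\Omega)=T\rho(y)\Omega=\rho(y)T\Omega=0\qquad\text{for all }y\in\cR,
\]
and $T=0$.
\end{proof}

The maps $\rho(y)$ need not be $N$-linear, let alone adjointable. Only their continuity was used.

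\begin{ex}
The constant in Proposition \ref{prop:key} is attained. Let $\cC$ be the representation category of a compact group $G$, let $\bbA(X)$ be the space of $X$, and let $\bbB(X)$ be its dual. Then $\bbA\bowtie\bbB=C(G)$, and $\bbE$ is the Haar integral. For a finite sum $x=\sum_Xd_X\chi_X$ over distinct irreducible characters, $\|x\|=w(x)$ and $\|x\Omega\|=w(x)^{1/2}$.
\end{ex}

\section{Application to discrete inclusions}\label{sec:discrete}

In this section $A$ is a unital C*-algebra with trivial center, and $\cC=\fgpBim(A)$ is the UTC of dualizable $A$-$A$-correspondences; see \cite{KPW04} and \cite[\S1]{HPN23}. Each $K\in\cC$ has a finite basis $u_1,\dots,u_r$, meaning that $\xi=\sum_iu_i\ip{u_i}\xi$ for all $\xi\in K$. Consequently, right $A$-linear maps from $K$ to a Hilbert $A$-module are adjointable, and $K\boxtimes L$ is the algebraic balanced tensor product. The dual of $K$ is the conjugate bimodule, normalized so that $R_K^*(\bar\xi\boxtimes\eta)=\ip\xi\eta$ and $\bar R_K(1)=\sum_iu_i\boxtimes\bar u_i$ form a standard solution.

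\subsection{Crossed products and underlying algebra objects}

Let $\bbA(K)=K$ be the tautological C*-algebra object, with $\xi\cdot\eta=\xi\boxtimes\eta$ and $\xi^*=\bar\xi$. The \emph{crossed product} by a C*-algebra object $\bbD\in\Vect(\cC)$ is $A\rtimes\bbD:=\bbA\bowtie\bbD$. If $\omega$ is a faithful state on $\bbD$, then $\id\otimes\,\omega$ is faithful, because slice maps separate the points of a minimal tensor product. By Theorem \ref{thm:faithful},
\[
E_\omega:=(\id\otimes\,\omega)\circ\bbE:A\rtimes\bbD\to A
\]
is a faithful conditional expectation.

In the other direction, let $A\subset D$ be a unital inclusion with a faithful conditional expectation $E_D$. Let $\uD(K)$ be the space of $A$-bimodule maps $K\to D$. Since adjointability is automatic, this is the diamond space of \cite{HPN23,HHP25}. It is a $*$-algebra object under
\[
(f\cdot g)(\xi\boxtimes\eta)=f(\xi)g(\eta),\qquad f^*(\bar\xi)=f(\xi)^*.
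\]
The expectation maps $\uD(\one)=A'\cap D$ into the center of $A$, so it restricts to a faithful state $\omega_D$.

Part (1) of the next lemma is a matrix form of the C*-Frobenius reciprocity of \cite{HPN23}. Part (2) is the usual uniqueness argument for reduced completions, as in \cite[\S3]{Exe97}.

\begin{lem}\label{lem:underlying}
\begin{itemize}
\item[(1)] For a basis $u_1,\dots,u_r$ of $K$, the map $\mu(F)=(F(\bar u_i\boxtimes u_j))_{i,j}$ identifies $\uD(\bar KK)$ with a C*-subalgebra of $\mathrm{Mat}_r(D)$. So $\uD$ is a C*-algebra object. Moreover, $F\ge0$ if and only if $(F(\bar\xi_k\boxtimes\xi_l))_{k,l}\ge0$ for every finite family $(\xi_k)$ in $K$.
\item[(2)] The map $[\xi\otimes f]\mapsto f(\xi)$ extends to an embedding $A\rtimes\uD\subset D$, on which $E_D$ restricts to $E_{\omega_D}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The formula for $\bar R_K$ shows that $\mu$ is a $*$-homomorphism. By bimodularity,
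\[
F(\bar\xi\boxtimes\eta)=\sum_{i,j}\ip\xi{u_i}\,\mu(F)_{ij}\,\ip{u_j}\eta.
\]
So $\mu$ is injective. If $\mu(F_n)$ converges, then $F_n$ converges pointwise to a bimodule map, so the range of $\mu$ is closed. The same formula gives the positivity criterion.

(2) Evaluation is a $*$-homomorphism $\pi:\cR\to D$. For $K\in\Irr(\cC)\setminus\{\one\}$ and $f\in\uD(K)$, the morphism $E_D\circ f:K\to A$ vanishes. Hence $E_D\circ\pi=E_{\omega_D}$ on $\cR$. A C*-algebra with a faithful expectation $F$ acts faithfully, hence isometrically, on the Hilbert module defined by $F$. Therefore
\[
\|x\|^2=\sup\{\|F(y^*x^*xy)\|:\|F(y^*y)\|\le1\},
\]
where $y$ may be restricted to any dense subalgebra. Applying this to $A\rtimes\uD$ and to the closure of $\pi(\cR)$ shows that $\pi$ is isometric.
\end{proof}

\subsection{Reconstruction}

\begin{defn}[{\cite[\S4]{HHP25}}]
The inclusion $(A\subset D,E_D)$ is \emph{C*-discrete} if $A\rtimes\uD=D$, that is, if the elements $f(\xi)$ span a dense subspace of $D$. These inclusions and the expectation-preserving $A$-bimodular ucp maps form the category $\CDisc(A)$. The pairs $(\bbD,\omega)$ with $\omega$ faithful and the state-preserving ucp maps form the category $\CAlg_\Omega(\Vect(\cC))$.
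\end{defn}

\begin{thm}[Theorem \ref{thm:B}]\label{thm:reconstruction}
The assignments $(D,E_D)\mapsto(\uD,\omega_D)$ and $\phi\mapsto\phi\circ(-)$ define an equivalence $\CDisc(A)\simeq\CAlg_\Omega(\Vect(\fgpBim(A)))$.
\end{thm}

\begin{proof}
Composition with a morphism $\phi$ is natural, and it preserves adjoints, units and states. Under $\mu$ it becomes the entrywise application of $\phi$, so it is completely positive. We therefore have a functor. It is faithful because the elements $f(\xi)$ span a dense subspace.

\smallskip\noindent\emph{The functor is full.} Let $\theta:\uD_1\to\uD_2$ be a state-preserving ucp map, and let $\cR_i\subset D_i=A\rtimes\uD_i$ be the algebraic coends. By naturality, $\phi(f(\xi)):=\theta(f)(\xi)$ defines a unital bimodular map $\cR_1\to\cR_2$ with $\bbE\circ\phi=(\id\otimes\,\theta_\one)\circ\bbE$. In particular, $\phi$ preserves the expectations onto $A$. We must extend it to a ucp map on $D_1$.

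After taking a direct sum, any finitely many $x_k\in\cR_1$ can be written $x_k=f(\xi_k)$ with a single $f$. By Lemma \ref{lem:underlying}(1), $f^*\cdot f\ge0$, and so
\begin{equation}\label{eq:cp}
\big(\phi(x_k^*x_l)\big)_{k,l}=\big(\theta(f^*\cdot f)(\bar\xi_k\boxtimes\xi_l)\big)_{k,l}\ge0.
\end{equation}
For the family $(1,x)$ this gives $\phi(x)^*\phi(x)\le\phi(x^*x)$. Applying $\bbE$, we get $\|\phi(x)\Omega\|\le\|x\|$.

Take $y\in\cR_2$ with $\|y\Omega\|\le1$ and a state $\psi$ on $A\otimes\uD_2(\one)$. Put $\sigma(x)=\psi(\ip{y\Omega}{\phi(x)y\Omega})$. Then $\sigma(x^*x)\ge0$, and Proposition \ref{prop:key} gives $|\sigma(x)|\le w(y)^{1/2}\|x\|$. So $\sigma$ extends to a positive functional on $D_1$, whose norm is $\sigma(1)\le1$. Hence
\[
\psi\big(\ip{\phi(x)y\Omega}{\phi(x)y\Omega}\big)\le\sigma(x^*x)\le\|x\|^2.
\]
Taking the supremum over $\psi$ and $y$ gives $\|\phi(x)\|\le\|x\|$. The continuous extension of $\phi$ is completely positive by \eqref{eq:cp}, and it induces $\theta$.

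\smallskip\noindent\emph{The functor is essentially surjective.} Given $(\bbD,\omega)$, let $D=A\rtimes\bbD$ and $E_D=E_\omega$. The formula $\iota(b)(\xi)=[\xi\otimes b]$ defines a state-preserving morphism of $*$-algebra objects $\iota:\bbD\to\uD$. The elements $\iota(b)(\xi)$ span $\cR$, so $A\subset D$ is C*-discrete. It remains to show that $\iota$ is bijective at each $K\in\Irr(\cC)$. It is injective because $\cR$ embeds in $D$.

Let $f\in\uD(K)$. For $L\in\Irr(\cC)$, let $f_L(\xi)\in L\otimes\bbD(L)$ be the $L$-component of $f(\xi)\Omega$. The module $L\otimes\bbD(L)$ is a corner of the minimal tensor product of the two matrix algebras from the proof of Lemma \ref{lem:fibers}. So slices by bounded functionals on either factor are defined on it, and they separate points. For a bounded functional $\beta$ on $\bbD(L)$, the map $(\id\otimes\,\beta)f_L:K\to L$ is bimodular. By Schur's lemma it is zero if $L\ne K$, and a scalar $c_\beta$ if $L=K$. Thus $f_L=0$ for $L\ne K$.

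Choose $\xi_0\in K$ and a bounded functional $\alpha$ on $K$ with $\alpha(\xi_0)=1$, and put $b=(\alpha\otimes\id)f_K(\xi_0)\in\bbD(K)$. Then $\beta(b)=c_\beta$ for every $\beta$, so $f_K(\xi)=\xi\otimes b$ for every $\xi$. Therefore $f(\xi)\Omega=\iota(b)(\xi)\Omega$. Since $\Omega$ is separating by Theorem \ref{thm:faithful}, $f=\iota(b)$.
\end{proof}

\end{document}
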